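\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\dt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
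\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\tr}{tr}

\title[Self-extensions over skew complete intersections]{Self-extensions of arbitrary modules over skew complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing of self-extensions over a skew complete intersection $R$, with no restriction on the field or the parameters and no grading on the modules. We prove that a finitely generated $R$-module without self-extensions is projective, so $R$ satisfies the Auslander-Reiten Conjecture. We show that the Generalized Auslander-Reiten Conjecture holds over $R$ exactly when $\Ext_R(\kk,\kk)$ is finitely generated over Hochschild cohomology, and we decide this from the defining equations. For color modules, the generalized conjecture and symmetry of complexity always hold, which answers a question of Ferraro, Moore and Pollitz.
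\end{abstract}

\maketitle

\section*{Introduction}

Over a commutative complete intersection, projective dimension can be read off from self-extensions, by work of Auslander, Ding and Solberg \cite{ADS} and of Avramov and Buchweitz \cite{AB}. In particular, these rings satisfy the \emph{Generalized Auslander-Reiten Conjecture}: for each $r\geq0$ and each finitely generated module $M$,
\[
\Ext^i_R(M,M\oplus R)=0\text{ for all }i>r\quad\Longrightarrow\quad\pd_RM\leq r.
\]
The case $r=0$ is the \emph{Auslander-Reiten Conjecture} \cite{AR}. Neither statement can be expected of all rings. Schulz \cite{Schulz} showed that the generalized one fails over $\kk_q[x,y]/(x^2,y^2)$ when $q$ is not a root of unity, and a counterexample to the original one among Artin algebras has been announced in \cite{OpenAI}.

Our subject is the skew complete intersections $R=Q/(f_1,\ldots,f_c)$ of Ferraro and Moore \cite{FM}, where $Q$ is a skew polynomial ring and the $f_i$ form a regular sequence of homogeneous normal elements. Two earlier results are closest to ours. Ferraro, Moore and Pollitz \cite{FMP} proved the generalized conjecture, and symmetry of complexity, under two hypotheses: the parameters of $Q$ are roots of unity, and the modules are color modules. They asked whether the first can be dropped for the generalized conjecture. More recently, Xia \cite{Xia} treated the finite dimensional algebras $Q/(x_1^{a_1},\ldots,x_n^{a_n})$ with arbitrary parameters, proving that a finitely generated module with $\Ext^1(M,M)=0=\Ext^2(M,M)$ is projective.

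We settle both conjectures for all skew complete intersections and all finitely generated modules. Theorem \ref{t:rigid} says that a nonzero module $M$ with $\Ext^1_R(M,M)=0$ satisfies
\[
\pd_RM=\sup\{i\mid \Ext^i_R(M,M)\neq0\},
\]
and that if this is infinite, then $\Ext_R^{2mj}(M,M)\neq0$ for every $j\geq 1$. Here $m$ is an explicit integer depending only on the presentation of $R$. Thus the Auslander-Reiten Conjecture holds over $R$. For monomial relations $m=1$, so this contains Xia's theorem. In general $m$ cannot be removed: Example \ref{e:gap} gives modules of infinite projective dimension whose self-extensions vanish in arbitrarily long initial ranges.

Theorem \ref{t:garc} classifies the skew complete intersections that satisfy the generalized conjecture. They are those for which $\Ext_R(\kk,\kk)$ is finitely generated over the ordinary Hochschild cohomology of $R$, and we characterize them by three conditions on the commutation scalars and the quadratic parts of the $f_i$. The conditions hold whenever the parameters are roots of unity. If the $f_i$ have no quadratic terms, they say that each $f_i$ has a central power. For the finite dimensional algebras above, finite generation was characterized by Bergh and Oppermann \cite[Theorem 5.5]{BO}. Finally, Theorem \ref{t:color} removes the hypothesis on roots of unity from the two results of \cite{FMP} on color modules. This last theorem is much easier than the other two, because a twist due to Scheunert \cite{Scheunert} relates color modules to modules over a commutative ring.

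As in \cite{Xia}, the proof of Theorem \ref{t:rigid} starts from the principle that rigid modules are gradable; see \cite{AO} for finite dimensional modules and \cite{KMV} for complete commutative rings. In positive dimension this yields a grading only after completion. Returning from the completion is the main difficulty, since $R$ may have trivial center, and then $\Ext_R(M,M)$ carries no useful module structure. We overcome it by comparing $M$ with graded modules, and by a trace argument over quantum tori.

Section \ref{s:background} fixes notation, and Section \ref{s:operators} sets up cohomology operators on ungraded modules. Sections \ref{s:completions} and \ref{s:rigid} prove the theorem on rigid modules. In Section \ref{s:HH} we construct the Hochschild classes needed for the classification, which is completed in Section \ref{s:garc}. Color modules are treated in Section \ref{s:color}, and the appendix contains the trace argument.

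\section{Background and conventions}\label{s:background}

\subsection*{Skew complete intersections}
Let $\kk$ be any field, and let $Q=\kk_{\mathfrak q}[x_1,\ldots,x_n]$ have relations $x_jx_l=q_{j,l}x_lx_j$ and variables of positive degree. Let $f_1,\ldots,f_c$ be a regular sequence of homogeneous normal elements in $(x_1,\ldots,x_n)^2$. For $I\subseteq[c]=\{1,\ldots,c\}$ put $Q_I=Q/(f_i\mid i\in I)$. We set $R=Q_{[c]}$ and write $\m$ for its augmentation ideal.

Modules are left modules and carry no grading unless we say so. \emph{Finite} means finitely generated, and $M$ is \emph{rigid} if $\Ext^1_R(M,M)=0$. We use the ordinary enveloping algebra $R^\e=R\otimes_\kk R^{\mathrm{op}}$ and put $\HH^*(R)=\Ext_{R^\e}(R,R)$. Both $R$ and $R^\e$ are noetherian. Since $Q$ has global dimension $n$, Rees' lemma shows that $R$ has finite injective dimension over itself.

\begin{chunk}\label{c:top}
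If $M\ne0$ is finite and $p=\pd_RM<\infty$, then $\Ext^p_R(M,-)$ is right exact and nonzero, so $\Ext_R^p(M,R)\neq0$. Hence the generalized conjecture for $R$ is equivalent to the assertion that every finite module with $\Ext^{\gg0}_R(M,M)=0$ has finite projective dimension.
\end{chunk}

\subsection*{Colors and weights}
A nonzero normal element $a\in Q$ determines an automorphism $\sigma_a$ by $ab=\sigma_a(b)a$. Let $G$ be the abelian group generated by the $\sigma_{x_j}$. Giving a monomial $a$ the \emph{color} $\sigma_a$ defines a $G$-grading of $Q$. There is an alternating bicharacter $\kappa$ of $G$ with $ab=\kappa(a,b)ba$, where we write homogeneous elements in place of their colors. The color components are precisely the eigenspaces of $G$.

Comparing the largest and the smallest monomials in $f_ix_j=\sigma_{f_i}(x_j)f_i$ shows that $\sigma_{f_i}$ is diagonal. So $f_i$ is homogeneous of color $\sigma_i:=\sigma_{f_i}$. A \emph{color module} is a module graded by both color and degree.

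\begin{chunk}\label{c:weights}
Let $\Lambda_0\subseteq\ZZ^n$ be generated by the differences of the exponent vectors of monomials occurring in the same $f_i$. Let $\Lambda$ be its saturation and $e=[\Lambda:\Lambda_0]$. Then $Q$ and $R$ are graded by the free abelian group $\Gamma=\ZZ^n/\Lambda$, whose elements we call \emph{weights}. The weight of a monomial determines its degree. The group $T=\Hom(\Gamma,\kk^*)$ consists of the diagonal automorphisms that fix every Laurent monomial of weight zero.

Laurent monomials with exponent in $\Lambda_0$ are central, so $g^e\in T$ for all $g\in G$. Throughout the paper,
\[
m=\min\{j\geq1\mid \sigma_1^j,\ldots,\sigma_c^j\in T\}.
\]
If the $f_i$ are all monomials, or are all central, then $m=1$.
\end{chunk}

\subsection*{The commutative model}
The following twist goes back to \cite{Scheunert}.

\begin{chunk}\label{c:twist}
Write $G$ as a direct product of cyclic groups with generators $g_j$. The formula $\beta(\prod g_j^{a_j},\prod g_l^{b_l})=\prod_{j>l}\kappa(g_j,g_l)^{a_jb_l}$ defines a bicharacter with $\beta(g,h)\beta(h,g)^{-1}=\kappa(g,h)$. The product $a*b=\beta(a,b)^{-1}ab$ makes $Q$ into a commutative polynomial ring $Q^\circ$, and $R$ into a complete intersection $R^\circ=Q^\circ/(f_1,\ldots,f_c)$. In particular, every permutation of the $f_i$ is regular. Derivatives of the $f_i$ are always taken in $Q^\circ$.

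The same formula makes a color $R$-module $M$ into an $R^\circ$-module $M^\circ$. A map $\phi$ of color $g$ is $R$-linear if and only if $\phi^\circ(u)=\beta(u,g)^{-1}\phi(u)$ is $R^\circ$-linear. Applied to free resolutions, this gives isomorphisms
\[
\Ext_R(M,N)\cong\Ext_{R^\circ}(M^\circ,N^\circ)
\]
for finite color modules. Up to nonzero scalars, they preserve Yoneda products of homogeneous classes and multiplication by homogeneous elements of the ring.
\end{chunk}

\begin{chunk}\label{c:ext}
Set $\E=\Ext_R(\kk,\kk)$ and $\E^\circ=\Ext_{R^\circ}(\kk,\kk)$. We use the description of $\E^\circ$ due to Sj\"odin \cite{Sjodin}; see also \cite[\S10.2]{IFR}. It has a central polynomial subalgebra $\kk[\chi_1,\ldots,\chi_c]$ with $|\chi_i|=2$. There are classes $\xi_1,\ldots,\xi_n$ of degree one whose ordered products $\xi_L$, for $L\subseteq[n]$, form a basis over this subalgebra, and with a suitable choice of signs
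\[
\xi_j\xi_l+\xi_l\xi_j=\sum_{i=1}^c(\partial_j\partial_lf_i)(0)\,\chi_i.
\]
Restriction to $Q_I^\circ$ is the quotient by the $\chi_i$ with $i\notin I$. The colors of $\xi_j$ and $\chi_i$ are $\sigma_{x_j}^{-1}$ and $\sigma_i^{-1}$.

By \ref{c:twist}, the algebra $\E$ has basis $\chi^\alpha\xi_L$ and has the same color homogeneous ideals as $\E^\circ$. In $\E$ each $\chi_i$ commutes with each $\xi_L$ up to a nonzero scalar, and $\chi_i\chi_l=\kappa(f_i,f_l)^{\pm1}\chi_l\chi_i$. In particular, $\E$ is noetherian.
\end{chunk}

\section{Cohomology operators on arbitrary modules}\label{s:operators}

For $g\in G$ let $R_g=Ru$ be the bimodule that is free on $u$ as a left module, with $ua=g(a)u$. We write $gM=R_g\otimes_RM$; this is $M$ with $a$ acting as $g^{-1}(a)$. Rescaling homogeneous components shows that $gM\cong M$ if $M$ is a color module, and also if $M$ is $\Gamma$-graded and $g\in T$. On a general module, the cohomology operators take values in a twist.

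\begin{construction}\label{c:chi}
Let $Q'=Q_{[c]\setminus\{i\}}$ and $B_i=R\dt_{Q'}R$. This complex of bimodules has homology $R$ in degree zero and $(f_i)/(f_i^2)\cong R_{\sigma_i}$ in degree one. So there is an exact triangle
\[
B_i\longrightarrow R\xrightarrow{\ \chi_i\ }\susp^2R_{\sigma_i}\longrightarrow
\]
in the derived category of $R^\e$. For $R$-modules $M$ and $N$ it gives a morphism $\chi_i(M)\colon M\to\susp^2\sigma_iM$ and exact sequences
\begin{equation}\label{eq:les}
\Ext_R^{l-2}(\sigma_iM,N)\longrightarrow\Ext_R^l(M,N)\longrightarrow\Ext^l_{Q'}(M,N).
\end{equation}
Thus $\chi_i(\kk)$ spans the kernel of $\E^2\to\Ext^2_{Q'}(\kk,\kk)$, and so agrees with the class $\chi_i$ of \ref{c:ext} up to a nonzero scalar. Composing twists of $\chi_i$ defines $\chi_i^j\colon R\to\susp^{2j}R_{\sigma_i^j}$.
\end{construction}

The next statement is a twisted form of \cite[Theorem 4.2]{AB}.

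\begin{proposition}\label{p:nilpotent}
Let $M$ be a finite $R$-module and $j\geq1$. If $\Ext_R^{2j}(M,\sigma_i^jM)=0$ for every $i$, then $\pd_RM<\infty$.
\end{proposition}

\begin{proof}
Write $\langle X\rangle$ for the thick subcategory generated by all $gX$ with $g\in G$. The cone of $\chi_i^j(M)$ lies in $\langle B_i\dt_RM\rangle$ by the octahedral axiom. As $\chi_i^j(M)=0$, so does $M$. The functors $B_i\dt_R-$ commute with twisting, because $G$ acts compatibly on all the $Q_I$. Therefore
\[
M\in\langle B_1\dt_R\cdots\dt_RB_c\dt_RM\rangle.
\]
If $I\cup I'=[c]$, regularity gives $R\simeq Q_I\dt_{Q_{I\cap I'}}Q_{I'}$, and hence $R\dt_{Q_I}R\dt_{Q_{I'}}M\simeq R\dt_{Q_{I\cap I'}}M$. By induction, the displayed tensor product is $R\dt_QM$, which is perfect.
\end{proof}

\section{Completions of rigid modules}\label{s:completions}

In this section $\kk$ is algebraically closed. Let $P\subseteq Q$ be the skew polynomial ring on the elements $y_j=x_j^e$, and let $\n$ be its augmentation ideal. Then $R$ is finite over $P$ on both sides. By \ref{c:weights}, each $\sigma_{y_j}$ lies in $T$, and every Laurent monomial of weight zero in the $y_j$ is central.

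Hats denote completion at $\m$ or at $\n$. The Rees algebras of these ideals are quotients of skew polynomial rings, hence noetherian. So the Artin-Rees lemma holds and completion is exact on finite modules. On an $R$-module the two topologies agree.

\begin{definition}
A module $L$ over a $\Gamma$-graded algebra is \emph{formally invariant} if for every homomorphism $\lambda\colon\Gamma\to\ZZ$ there is a series $\Phi\in1+z\End_\kk(L)[[z]]$ with
\begin{equation}\label{eq:formal}
\Phi a=(1+z)^{\lambda(a)}a\Phi
\end{equation}
for every homogeneous element $a$ of the algebra. Here $\lambda(a)$ is the value of $\lambda$ on the weight of $a$.
\end{definition}

\begin{chunk}\label{c:formal}
A $\Gamma$-graded module is formally invariant, with $\Phi(u)=(1+z)^{\lambda(u)}u$. So is a rigid $R$-module $M$. Indeed, suppose that \eqref{eq:formal} holds modulo $z^s$, where $s\geq1$. Then
\[
\Phi^{-1}(1+z)^{\lambda(a)}a\Phi\equiv a+z^s\delta(a)\pmod{z^{s+1}}
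\]
for a derivation $\delta\colon R\to\End_\kk(M)$. Since $\HH^1(R,\End_\kk(M))=\Ext_R^1(M,M)=0$, we have $\delta=[\psi,-]$ for some $\psi$. Now $\Phi(1+z^s\psi)$ satisfies \eqref{eq:formal} modulo $z^{s+1}$, and we pass to the limit.
\end{chunk}

\begin{proposition}\label{p:grading}
If $M$ is a finite formally invariant $R$-module, then $\widehat M\cong\widehat N$ for some finite $\Gamma$-graded $R$-module $N$.
\end{proposition}

\begin{proof}
Put $M_s=M/\m^sM$ and consider the linear algebraic groups
\[
A_s=\{(t,\phi)\in T\times\mathrm{GL}(M_s)\mid\phi(au)=t(a)\phi(u)\text{ for }a\in R,\ u\in M_s\}.
\]
The image of $A_s$ in $T$ is a closed subgroup. Suppose that the character $\gamma\in\Gamma$ is trivial on it. By the Nullstellensatz, $\gamma$ is then trivial on the points of $A_s$ over every extension field. Equation \eqref{eq:formal} provides a point over $\kk((z))$ at which $\gamma$ has the value $(1+z)^{\lambda(\gamma)}$. So $\lambda(\gamma)=0$ for every $\lambda$, and $\gamma=0$. Thus $A_s\to T$ is onto.

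For fixed $s$, the images in $A_s$ of the groups $A_{s'}$ with $s'\geq s$ form a descending chain of closed subgroups. Let $A_s'$ be its stable value. The maps $A'_{s+1}\to A'_s\to T$ are onto. Under a surjection of linear algebraic groups, the maximal tori of the target are exactly the images of the maximal tori of the source \cite[11.14]{Borel}. We may therefore choose maximal tori $T_s\subseteq A_s'$ with surjections $T_{s+1}\to T_s\to T$.

Let $\Gamma'\supseteq\Gamma$ be the union of the character groups of the $T_s$. The modules $M_s$ are compatibly $\Gamma'$-graded. A choice of coset representatives gives a map of sets $\Gamma'\to\Gamma$ that commutes with translation by $\Gamma$. Through this map the $M_s$ become compatibly $\Gamma$-graded.

Lifting a homogeneous basis of $M_1$ gives a finite graded free module $F$ and compatible graded surjections $F\to M_s$. Their kernels satisfy $K_s=K_{s+1}+\m^sF$. In each weight $\m^sF$ vanishes for large $s$, so the $K_s$ stabilize there. Hence $K=\bigcap K_s$ satisfies $K+\m^sF=K_s$ for all $s$, and we take $N=F/K$.
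\end{proof}

\begin{lemma}\label{l:ext}
Let $U$ and $V$ be finite $R$-modules. If $U$ is $\Gamma$-graded, then $\Ext_R^i(U,V)$ is a finite left $P$-module. If $V$ is $\Gamma$-graded, then it is a finite right $P$-module. In either case the natural map induces an isomorphism
\[
\Ext^i_R(U,V)^{\wedge}\cong\Ext^i_{\widehat R}(\widehat U,\widehat V).
\]
If $V$ is $\Gamma$-graded and $U$ is formally invariant, then $\Ext_R^i(U,V)$ is formally invariant over $P^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
The torus $T$ acts on every $\Gamma$-graded $R$-module. For a monomial $y\in P$ put $uy=\sigma_y^{-1}(yu)$. This makes each such module an $R$-$P$-bimodule, functorially for maps that preserve weights.

Let $F$ be a resolution of $U$ by finite free modules, chosen graded in the first case. Then $\Hom_R(F,V)$ is a complex of left $P$-modules in the first case and of right $P$-modules in the second. Its terms are finite sums of copies of $V$. On each copy, $y_j$ acts by left multiplication, rescaled by a constant in the first case and by a constant on each weight space in the second. So the terms are finite over $P$, and their topology is the $\m$-adic one. The completed complex is $\Hom_{\widehat R}(\widehat F,\widehat V)$, and exactness of completion gives the isomorphism.

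For the last assertion, fix $\lambda$ and put $L=\Ext_R^i(U,V)$. The series $\Phi$ for $U$, and the series for $V$ in \ref{c:formal}, give automorphisms of $U[z]/(z^s)$ and $V[z]/(z^s)$. Both are semilinear for the automorphism $a\mapsto(1+z)^{\lambda(a)}a$ of $R[z]/(z^s)$. By transport of structure they induce $\kk[z]$-linear automorphisms of
\[
\Ext^i_{R[z]/(z^s)}\bigl(U[z]/(z^s),V[z]/(z^s)\bigr)=L[z]/(z^s).
\]
These are compatible as $s$ varies, and equal the identity for $s=1$. They satisfy \eqref{eq:formal} because $\Phi(uy)=(1+z)^{\lambda(y)}\Phi(u)y$ for $u\in V$.
\end{proof}

\begin{proposition}\label{p:faithful}
Let $L$ be a finite formally invariant module over $P$ or over $P^{\mathrm{op}}$. If $\widehat L=0$, then $L=0$.
\end{proposition}

\begin{proof}
The two cases are alike. Suppose $L\neq0$. By exactness every cyclic submodule has zero completion, so each element of $L$ is killed by an element of $1+\n$.

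The kernel of $y_j$ on $L$ is a submodule, and it is stable under the coefficients of each $\Phi$. If it is nonzero, replace $L$ by it and $P$ by $P/(y_j)$. After finitely many steps all remaining variables act injectively. Let $L'\neq0$ be obtained by inverting them. Each $\Phi$ extends to $L'$ by $\Phi(y^{-1}u)=(1+z)^{-\lambda(y)}y^{-1}\Phi(u)$. Since conjugation by a monomial preserves $1+\n$, each element of $L'$ is still killed by an element of $1+\n$.

The Laurent monomials of weight zero span a central Laurent polynomial ring $C$. As $\Gamma$ is free, the localization of $P$ is $C\otimes_\kk A$, where $A$ is a quantum torus on monomials $w_1,\ldots,w_r$ with linearly independent weights. Choose an associated prime $\p$ of the $C$-module $L'$, and let $K$ be the fraction field of $C/\p$. Then
\[
L''=K\otimes_C(0:_{L'}\p)
\]
is a nonzero finite module over $K\otimes_\kk A$. It is a torsion module, since an element of $1+\n$ has component $1$ in weight zero and so remains nonzero in $K\otimes_\kk A$. The coefficients of each $\Phi$ are $C$-linear, so they act on $L''$. For each $j$ there is a $\lambda$ with $\lambda(w_j)>0$ and $\lambda(w_l)=0$ for $l\neq j$. This contradicts Proposition \ref{p:torus}.
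\end{proof}

\section{Self-extensions of rigid modules}\label{s:rigid}

\begin{theorem}\label{t:rigid}
Let $R$ be a skew complete intersection, and let $M\neq0$ be a finite $R$-module with $\Ext^1_R(M,M)=0$. Then
\[
\pd_RM=\sup\{i\mid\Ext_R^i(M,M)\neq0\}.
\]
If $\pd_RM=\infty$, then $\Ext_R^{2mj}(M,M)\neq0$ for all $j\geq1$, with $m$ as in \ref{c:weights}.
\end{theorem}

\begin{proof}
Ext between finite modules commutes with extension of the field, and projective dimension is unchanged by it. So we may assume that $\kk$ is algebraically closed. By \ref{c:formal} and Proposition \ref{p:grading}, there is a finite $\Gamma$-graded module $N$ with $\widehat M\cong\widehat N$.

We first show that
\begin{equation}\label{eq:transfer}
\Ext_R^i(N,N)\neq0\quad\Longrightarrow\quad\Ext_R^i(M,M)\neq0.
\end{equation}
By Lemma \ref{l:ext} in degree zero, an isomorphism $\widehat N\to\widehat M$ and its inverse agree modulo $\m$ with $R$-linear maps $a\colon N\to M$ and $b\colon M\to N$. Modulo $\m^s$ these maps are surjections between spaces of the same finite dimension. So $\widehat a$ and $\widehat b$ are isomorphisms. The finite graded $P$-module $\Ext_R^i(N,N)$ embeds in its completion. Hence, if $\eta$ is a nonzero class in it, then $a\eta b\in\Ext_R^i(M,M)$ has nonzero completion. This proves \eqref{eq:transfer}.

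Next we show that
\begin{equation}\label{eq:pd}
\pd_RM\leq\pd_RN.
\end{equation}
Let $i>\pd_RN$ and let $V$ be a finite $\Gamma$-graded module. By Lemma \ref{l:ext}, $\Ext_R^i(M,V)$ is finite and formally invariant over $P^{\mathrm{op}}$, and its completion is that of $\Ext_R^i(N,V)=0$. Proposition \ref{p:faithful} gives $\Ext_R^i(M,V)=0$. Passing to direct limits, this holds for every $\Gamma$-graded $V$.

Now let $Y$ be any $R$-module. Write the group algebra $\kk\Gamma$ as a Laurent polynomial ring in variables $t_l$, and let an element $a\in R$ of weight $\gamma$ act on $Y\otimes_\kk\kk\Gamma$ as $a\otimes t^\gamma$. This is a $\Gamma$-graded $R$-module, and its Koszul complex on the elements $t_l-1$ is a bounded left resolution of $Y$. Dimension shifting gives $\Ext_R^i(M,Y)=0$ for $i>\pd_RN$. This proves \eqref{eq:pd}, and also shows that $N\neq0$.

If $p=\pd_RN$ is finite, a minimal graded free resolution and Nakayama's lemma give $\Ext_R^p(N,N)\neq0$. By \eqref{eq:transfer} and \eqref{eq:pd}, both sides of the asserted equality are then $p$. Suppose instead that $\pd_RN=\infty$. As $\sigma_i^{mj}N\cong N$ for all $i$, Proposition \ref{p:nilpotent} gives $\Ext_R^{2mj}(N,N)\neq0$ for all $j\geq 1$. Now apply \eqref{eq:transfer}.
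\end{proof}

\begin{corollary}[Auslander-Reiten Conjecture]
Over any skew complete intersection $R$, a finite module $M$ with $\Ext_R^i(M,M)=0$ for all $i>0$ is projective.\qed
\end{corollary}

The next example shows that $m$ cannot be replaced by any constant, even for two quadrics and parameters that are roots of unity.

\begin{example}\label{e:gap}
Let $n\geq3$ be odd and let $\omega\in\CC$ be a primitive $n$th root of unity. In the commutative ring $\CC[u]=\CC[u_j\mid j\in\ZZ/n]$ put
\[
h_1=\sum u_j^2,\qquad h_2=\sum\omega^ju_j^2,\qquad A=\CC[u]/(h_1,h_2).
\]
The automorphism $\rho(u_j)=u_{j+1}$ fixes $h_1$ and multiplies $h_2$ by $\omega^{-1}$. Let $R$ be the Zhang twist \cite{Zhang} of $A$, with product $a\cdot b=\rho^{\deg b}(a)b$. An eigenbasis of $\rho$ presents $R$ as a skew complete intersection with $q_{j,l}=\omega^{j-l}$. The same formula makes a finite graded $A$-module $M$ into an $R$-module. A map of degree $d$ is $R$-linear exactly when it is $\rho^d$-semilinear over $A$, so
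\[
\Ext_R^i(M,M)_d\cong\Ext_A^i(M,\rho^{-d}M)_d.
\]

The quadric $h=h_1-h_2$ is nondegenerate in the $n-1$ variables other than $u_0$. So $h=\sum a_lb_l$ for a basis $\{a_l,b_l\}$ of their span. Let $S$ be the maximal Cohen-Macaulay module over $A'=\CC[u]/(h)$ given by the tensor product of the matrix factorizations $(a_l,b_l)$. Kn\"orrer periodicity \cite{Knorrer} reduces its self-extensions to the case $h=a_1b_1$. Thus $\Ext^i_{A'}(S,S)$ is zero for odd $i$, and is $\CC[u_0]$, generated in degree $-i$, for even $i>0$.

Take $M=S/h_1S$, so that $\Ext_A(M,-)=\Ext_{A'}(S,-)$ on $A$-modules. Since $h_1$ acts on $\CC[u_0]$ as $u_0^2$, the space $\Ext_A^i(M,M)$ is zero for odd $i$. For even $i>0$ it is nonzero exactly in degrees $-i$ and $1-i$. If $n\nmid d$, then $\rho^{-d}M=S'/hS'$, where $S'$ is maximal Cohen-Macaulay over a different quadric of the pencil. As $h$ is regular on $S'$, this module has finite projective dimension over $A'$. Hence $\Ext_A^{>0}(M,\rho^{-d}M)=0$. We conclude that for $i>0$,
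\[
\Ext_R^i(M,M)\neq0\iff i\text{ is even and }i\equiv0\text{ or }1\pmod n.
\]
So $M$ has infinite projective dimension and no self-extensions in degrees $1,\ldots,n$. Here $m$ divides $n$, and the last assertion of Theorem \ref{t:rigid} fails for every positive integer smaller than $n$ in place of $m$.
\end{example}

\section{Finite generation over Hochschild cohomology}\label{s:HH}

If $\sigma_i$ has finite order, then a power of $\chi_i$ is a Hochschild class. In this section we show how to correct a power of $\chi_i$ when $\sigma_i$ has infinite order.

\begin{definition}\label{d:admissible}
Let $J_i$ be the set of $j$ such that $\kappa(f_i,x_j)$ is not a root of unity. Let $H_i$ be the matrix $(h_{jl})_{j,l\in J_i}$, where $h_{jl}x_jx_l$ is the term of $f_i$ proportional to $x_jx_l$. We call $f_1,\ldots,f_c$ \emph{admissible} if
\begin{enumerate}
\item[(a)] every $\kappa(f_i,f_l)$ is a root of unity;
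\item[(b)] the sets $J_1,\ldots,J_c$ are pairwise disjoint;
\item[(c)] $H_i$ is invertible whenever $J_i\neq\emptyset$.
\end{enumerate}
\end{definition}

\begin{chunk}\label{c:hessian}
Fix $i$ and put $J=J_i$. The scalars $\kappa(f_i,x_j)$ generate a finitely generated abelian group. Choose a homomorphism from it to $\ZZ$ whose value $v_j$ on $\kappa(f_i,x_j)$ is nonzero exactly for $j\in J$. Write $J=J^+\sqcup J^-$ according to the sign of $v_j$, and give $x_j$ the \emph{$v$-degree} $v_j$. Then $f_i$ has $v$-degree zero, and under (a) so does every $f_l$.

In particular, $h_{jl}=0$ unless $v_j=-v_l$. If $H_i$ is invertible, it follows that $|J^+|=|J^-|=r$ for some $r$, and that there is a bijection $\pi\colon J^+\to J^-$ such that every $x_jx_{\pi(j)}$ occurs in $f_i$. Taking colors gives
\begin{equation}\label{eq:det}
\prod_{j\in J}\sigma_{x_j}=\sigma_i^r.
\end{equation}

The Hessian $\bigl((\partial_j\partial_lf_i)(0)\bigr)_{j,l\in J}$ has entries $\beta(x_j,x_l)h_{jl}$. When $h_{jl}\neq0$, the color of $x_l$ is determined by $j$. So the Hessian is obtained from $H_i$ by rescaling rows, and the two matrices have the same rank.
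\end{chunk}

\begin{construction}\label{c:zeta}
Assume that the sequence is admissible. Choose $N\geq n$ divisible by the orders of all the roots of unity among the $\kappa(f_i,x_j)$ and the $\kappa(f_i,f_l)$. Fix $i$, and put $J=J_i$, $|J|=2r$ and $\sigma=\sigma_i^N$.

Let $E=Q\langle e_1,\ldots,e_c\mid\partial e_l=f_l\rangle$ be the skew Koszul DG algebra of \cite{FM}, in which $e_l$ has the color of $f_l$. The group $G$ acts on $E$, and $E\to R$ is an equivariant quasi-isomorphism. So we may construct morphisms in the derived category of $R^\e$ from DG $E$-bimodules. Set
\[
K=E\langle\epsilon_j,\ j\in J\mid\partial\epsilon_j=x_j\rangle,\qquad\overline E=E/(x_j\mid j\in J).
\]
The map $K\to\overline E$ is a quasi-isomorphism, as $E$ is a bounded complex of free $Q$-modules. By \eqref{eq:det}, projection onto the product of all the $\epsilon_j$ is a bimodule map $K\to\susp^{2r}E_{\sigma_i^r}$.

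The automorphism $\sigma$ fixes every $e_l$, and fixes $x_j$ for $j\notin J$. Hence twisting the left action on $\overline E$ by $\sigma$ changes nothing. We obtain maps of DG bimodules
\begin{equation}\label{eq:zigzag}
E\longrightarrow\overline E=\sigma^{-1}\overline E\xleftarrow{\ \simeq\ }\sigma^{-1}K\longrightarrow\susp^{2r}E_{\sigma_i^{r-N}},
\end{equation}
and so a morphism $\theta_i\colon R\to\susp^{2r}R_{\sigma_i^{r-N}}$. Following it by the appropriate twist of $\chi_i^{N-r}$ defines a class $\zeta_i\in\HH^{2N}(R)$. When $J$ is empty, $\zeta_i=\chi_i^N$.
\end{construction}

\begin{lemma}\label{l:theta}
The class $\theta_i(\kk)\in\E^{2r}$ is color homogeneous. Modulo $(\chi_1,\ldots,\chi_c)$ it is a nonzero multiple of $\xi_J$.
\end{lemma}

\begin{proof}
All maps in \eqref{eq:zigzag} are color homogeneous. The same diagram can be formed with $Q$ in place of $E$, and it maps to \eqref{eq:zigzag}. Thus the restriction of $\theta_i(\kk)$ to $\Ext_Q(\kk,\kk)=\E/(\chi_1,\ldots,\chi_c)$ is computed by the diagram for $Q$.

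Let $F=Q\langle\eta_1,\ldots,\eta_n\mid\partial\eta_j=x_j\rangle$ be the Koszul resolution of $\kk$. Write $\sigma(x_j)=s_jx_j$, so that $s_j\neq1$ exactly for $j\in J$. Define a morphism of DG algebras $F\to F\langle\epsilon_j,\ j\in J\rangle$ by $\sigma$ on $Q$ and by
\[
\eta_j\mapsto\eta_j+(s_j-1)\epsilon_j\quad(j\in J),\qquad\eta_j\mapsto\eta_j\quad(j\notin J).
\]
It is $Q$-linear for the twisted action on the target, and it lifts the projection $F\to F/(x_j\mid j\in J)$. So the class we want is obtained by applying this morphism, taking the coefficient of the product of the $\epsilon_j$, and augmenting to $\kk$. The result sends $\prod_{j\in J}\eta_j$ to $\pm\prod_{j\in J}(s_j-1)\neq0$, and sends the other basis monomials to zero.
\end{proof}

\begin{proposition}\label{p:fg}
If the sequence is admissible, then $\E$ is a finite module over $\kk[\zeta_1,\ldots,\zeta_c]$.
\end{proposition}

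\begin{proof}
The classes $\zeta_i(\kk)$ are central in $\E$. By Nakayama's lemma it suffices to show that they generate an ideal of finite codimension. We show that the ideal generated by $\zeta_i(\kk)$ contains a power of $\chi_i$. We may assume $J=J_i\neq\emptyset$, and we may work in $\E^\circ$. There $\zeta_i(\kk)$ is a nonzero multiple of $\chi_i^{N-r}\theta_i(\kk)$.

By Lemma \ref{l:theta} and for degree reasons, $\theta_i(\kk)$ is a nonzero multiple of $\xi_J$ plus terms $\chi^\alpha\xi_L$ with $|L|<2r$. The graded commutator $[\xi_j,-]$ is a $\kk[\chi]$-linear derivation that lowers $|L|$ by one. Applying it once for each $j\in J$ therefore turns $\theta_i(\kk)$ into a nonzero multiple of
\[
\Delta=\det\bigl([\xi_j,\xi_l]\bigr)_{j,l\in J}\in\kk[\chi_1,\ldots,\chi_c].
\]
So our ideal contains $\chi_i^{N-r}\Delta$. The polynomial $\Delta$ is a form of degree $2r$, and by \eqref{eq:det} its color is $\sigma_i^{-2r}$. If $\chi^\alpha$ occurs in $\Delta$, then $\prod_l\sigma_l^{\alpha_l}=\sigma_i^{2r}$. Evaluating on $x_j$ with $j\in J$ and using (b), we get $\alpha_i=2r$. Hence $\Delta$ is a scalar multiple of $\chi_i^{2r}$. By \ref{c:ext}, the scalar is the determinant of the Hessian in \ref{c:hessian}, which is nonzero by (c).
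\end{proof}

\section{Eventual vanishing of self-extensions}\label{s:garc}

We now produce counterexamples when the sequence is not admissible. In this section a \emph{complex} has bounded homology, finite in each degree.

\begin{lemma}\label{l:induce}
Let $C$ be a complex over $Q_I$. Suppose that $\Ext^{\gg0}_{Q_I}(C,gC)=0$ for each $g\in G$, and that $\Ext_{Q_I}(C,Z)$ is unbounded for some $R$-module $Z$. Then the generalized conjecture fails over $R$.
\end{lemma}

\begin{proof}
Put $X=R\dt_{Q_I}C$. The skew Koszul complex on the remaining $f_i$ shows that, over $Q_I$, the complex $X$ is a finite iterated extension of suspensions of twists $gC$. By adjunction, $\Ext_R^{\gg0}(X,X)=0$ and $\Ext_R(X,Z)$ is unbounded. Since $R$ has finite injective dimension, Ext between a complex and a perfect complex is bounded, in either order. So a high syzygy $M$ of $X$ is a finite module with $\Ext_R^{\gg0}(M,M)=0$ and $\pd_RM=\infty$.
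\end{proof}

The first construction uses the same mechanism as Schulz's example.

\begin{proposition}\label{p:a}
If the generalized conjecture holds over $R$, then so does condition \textup{(a)} of Definition \ref{d:admissible}.
\end{proposition}

\begin{proof}
Suppose that $\kappa(f_1,f_2)$ is not a root of unity. Take $I=\{1,2\}$ and $\E'=\Ext_{Q_I}(\kk,\kk)$, so that $\chi_2\chi_1=q\chi_1\chi_2$ with $q$ of infinite order. For $b\in\kk^*$ let $C_b$ be the cone of $\chi_1+b\chi_2\colon\kk\to\susp^2\kk$ over $Q_I$. Each twist $gC_1$ is isomorphic to some $C_b$.

By \ref{c:ext}, $\chi_1+b\chi_2$ is a nonzerodivisor on both sides of $\E'$. So $\Ext_{Q_I}(C_1,\kk)$ is a shift of $\E'/\E'(\chi_1+\chi_2)$, which is unbounded. Similarly, $\Ext_{Q_I}(\kk,C_b)$ is a shift of $\E'/(\chi_1+b\chi_2)\E'$. The latter has basis $\chi_2^d\xi_L$, and in it
\[
\chi_2^d\xi_L(\chi_1+\chi_2)=(a_L-a_L'bq^d)\,\chi_2^{d+1}\xi_L
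\]
with nonzero scalars $a_L,a'_L$ independent of $d$. Thus right multiplication by $\chi_1+\chi_2$ is bijective in high degrees, and $\Ext^{\gg0}_{Q_I}(C_1,C_b)=0$. Lemma \ref{l:induce} gives a contradiction.
\end{proof}

The second construction uses a singular point away from the origin.

\begin{proposition}\label{p:c}
Assume that the generalized conjecture holds over $R$. Let $I\subseteq[c]$ be nonempty, with $\sigma_i\sigma_l^{-1}$ of finite order for all $i,l\in I$. Suppose that the common set $J=J_i$, $i\in I$, is nonempty. Then for every nontrivial $\overline\kk$-linear combination $h$ of the $f_i$ with $i\in I$, the matrix $\bigl((\partial_j\partial_lh)(0)\bigr)_{j,l\in J}$ is invertible.
\end{proposition}

\begin{proof}
Suppose that the matrix is singular. Take $v_j$ and $J^\pm$ as in \ref{c:hessian}. By Proposition \ref{p:a}, all of $f_1,\ldots,f_c$ have $v$-degree zero.

\emph{A critical point.} Let $\mathbb A^\pm\subseteq\overline\kk^{\,n}$ be the coordinate subspaces indexed by $J^\pm$. We claim that $h$ has a nonzero critical point on one of them. Suppose not. On $\mathbb A^+$ the derivative $\partial_jh$ has $v$-degree $-v_j$ and no constant term, so it vanishes unless $j\in J^-$. Hence $|J^-|\geq|J^+|$, and by symmetry equality holds. The $\partial_jh$ with $j\in J^-$ then restrict to a homogeneous system of parameters on $\mathbb A^+$, whose colength is
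\[
\prod_{j\in J^-}|v_j|\Big/\prod_{j\in J^+}|v_j|.
\]
The corresponding colength on $\mathbb A^-$ is the reciprocal, so both equal one. The restricted derivatives therefore generate the ideal of the origin, and the $J^-\times J^+$ block of the Hessian is invertible. The diagonal blocks vanish, so the Hessian is invertible. This proves the claim. Changing the sign of $v$ if necessary, we assume that the point lies on $\mathbb A^+$.

\emph{A curve in the singular locus.} Let $\mathfrak b\subseteq Q^\circ$ be generated by the $x_l$ with $l\notin J^+$ and the $|I|\times|I|$ minors of the Jacobian matrix of $(f_i)_{i\in I}$. It is graded and $G$-stable, and $\dim Q^\circ/\mathfrak b>0$ by the claim. Let $\mathfrak a\supseteq\mathfrak b$ be maximal with these three properties. By maximality it is radical. Choose $x_j\notin\mathfrak a$, so that $j\in J^+$, and a minimal prime $\p$ of $\mathfrak a$ with $x_j\notin\p$. Maximality also shows that $\mathfrak a+(x_j)$ has finite codimension.

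Each of $f_1,\ldots,f_c$ has $v$-degree zero, so it lies in $(x_l\mid l\notin J^+)$. Hence $Z=Q/\mathfrak a$ is a color $R$-module, and in $Q^\circ$ we have
\[
f_i\equiv\sum_{l\notin J^+}x_l\,\partial_lf_i\pmod{\p^2}.
\]
As the minors vanish at $\p$, the $f_i$ with $i\in I$ are linearly dependent in the cotangent space of $Q^\circ_\p$. So the local ring $(Q_I^\circ)_\p$ is singular. Its residue field is $Z^\circ_\p$, and therefore
\begin{equation}\label{eq:singular}
\Ext^l_{Q_I^\circ}(Z^\circ,Z^\circ)_\p\neq0\quad\text{for all }l\geq0.
\end{equation}

\emph{A module of finite length.} Let $\mu$ be right multiplication by $x_j$ on $Z$. Since $Z$ is graded, $1-\mu$ is injective. Let $C$ be its cokernel. As $Z/Zx_j$ is finite dimensional, $Z$ is finite over $\kk[\mu]$, and $C$ is finite dimensional. From $x_jZ=Zx_j$ we get $x_jC=C$, so $x_j$ acts invertibly on $C$.

By \eqref{eq:singular} and \ref{c:twist}, the map $\mu^*$ induced on $\Ext^l_{Q_I}(Z,Z)$ is not locally nilpotent. It raises degrees, so a homogeneous element killed by no power of $\mu^*$ is not in the image of $1-\mu^*$. Thus $\Ext^{l+1}_{Q_I}(C,Z)\neq0$ for all $l\geq0$.

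Fix $g\in G$. By Lemma \ref{l:induce}, we reach a contradiction once we show $\Ext_{Q_I}^{\gg0}(C,gC)=0$. For $\alpha\in\mathbb N^I$ put $\sigma^\alpha=\prod\sigma_i^{\alpha_i}$. Repeated use of \eqref{eq:les} shows that $\Ext^l_{Q_I}(C,gC)=0$ provided
\[
\Ext_Q^{l-2|\alpha|}(\sigma^\alpha C,gC)=0\quad\text{for all }\alpha\in\mathbb N^I.
\]
As $Q$ has finite global dimension, it suffices to show that $\Ext_Q(\sigma^\alpha C,gC)=0$ for all but finitely many $\alpha$.

A module $U$ over an Ore extension $A[x;\tau]$ fits into an exact sequence
\[
0\to A[x;\tau]\otimes_A\tau U\to A[x;\tau]\otimes_AU\to U\to0.
\]
We apply this to each variable other than $x_j$. It follows that $\Ext_Q(\sigma^\alpha C,gC)=0$ as soon as $\Ext_{\kk[x_j]}(\tau\sigma^\alpha C,gC)=0$ for each of the finitely many products $\tau$ of distinct $\sigma_{x_l}$. The latter holds when $x_j$ has no common eigenvalue on the two modules. The eigenvalues on $C$ are nonzero, so this fails for only finitely many values of $\kappa(\sigma^\alpha,x_j)$. Finally, for a fixed $i\in I$ the scalar $\kappa(\sigma^\alpha,x_j)$ is a root of unity times $\kappa(f_i,x_j)^{|\alpha|}$. Since $j\in J$, it takes each value for only finitely many $\alpha$.
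\end{proof}

\begin{theorem}\label{t:garc}
For a skew complete intersection $R$ over any field, the following are equivalent:
\begin{enumerate}
\item the Generalized Auslander-Reiten Conjecture holds for all finite $R$-modules;
\item $\Ext_R(\kk,\kk)$ is a finite module over $\HH^*(R)$;
\item the sequence $f_1,\ldots,f_c$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:fg} shows that (3) implies (2).

Assume (1). Condition (a) is Proposition \ref{p:a}, and (c) is Proposition \ref{p:c} with $I=\{i\}$. Suppose that $L=J_i\cap J_l$ is nonempty for some $i\neq l$. If $x_jx_{j'}$ occurs in $f_i$, then $\kappa(f_l,x_j)\kappa(f_l,x_{j'})$ is a root of unity by (a). So $j\in J_l$ if and only if $j'\in J_l$. Thus $H_i$ is block diagonal for the partition of $J_i$ into $L$ and its complement, and its $L\times L$ block is invertible. A nonzero term in the determinant of this block gives $\sigma_i^{|L|}=\prod_{j\in L}\sigma_{x_j}^2$. The same holds for $\sigma_l$, so Proposition \ref{p:c} applies to $I=\{i,l\}$. This is impossible, because a pencil of square matrices over $\overline\kk$ has a singular member. So (b) holds, and (3) follows.

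Assume (2). We adapt an argument familiar for finite dimensional algebras; see \cite{EHSST}. The image of $\HH^*(R)$ in the noetherian algebra $\E$ is graded central. Hence there are classes $\zeta_1,\ldots,\zeta_t$ of positive even cohomological degree, homogeneous for the internal degree, such that $\E$ is finite over $\kk[\zeta_1,\ldots,\zeta_t]$. Let $M$ be finite with $\Ext_R^{\gg0}(M,M)=0$. After replacing the $\zeta_l$ by powers, we have $\zeta_l(M)=0$ for all $l$.

Let $B$ be the derived tensor product over $R$ of the cones of the $\zeta_l$. It is a complex of graded $R^\e$-modules, and a suspension of $M$ is a direct summand of $B\dt_RM$. The long exact sequences of the cones show that $\Ext_R(B\dt_R\kk,\kk)$ is finite over $\kk[\zeta_1,\ldots,\zeta_t]$ and is killed by a power of each $\zeta_l$. So it is finite dimensional, and
\[
\kk\dt_{R^\e}B\simeq\kk\dt_RB\dt_R\kk
\]
has bounded homology. The minimal graded free resolution of $B$ over $R^\e$ is therefore bounded. Tensoring it with $M$ gives a bounded complex of free $R$-modules. Hence $\pd_RM<\infty$, and (1) follows from \ref{c:top}.
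\end{proof}

\begin{corollary}
If each $f_i$ has a power that is central in $Q$, then the generalized conjecture holds for all finite $R$-modules. This is the case when the $q_{j,l}$ are roots of unity. If the $f_i$ lie in $(x_1,\ldots,x_n)^3$, then the existence of central powers is also necessary.
\end{corollary}

\begin{proof}
A power of $f_i$ is central exactly when $J_i=\emptyset$. If all the $J_i$ are empty, the sequence is admissible. If $f_i$ has no quadratic terms, then (c) forces $J_i=\emptyset$.
\end{proof}

\begin{example}
Let $q$ have infinite order. Let $Q$ have commuting variables $x_1,x_2$ and commuting variables $y_1,y_2$, with $x_jy_l=qy_lx_j$. No power of $f=x_1y_1+x_2y_2$ is central, yet $f$ is admissible. So the generalized conjecture holds over $Q/(f)$. It fails over $Q/(x_1y_1)$, where (c) does not hold.
\end{example}

\section{Color modules and symmetry in complexity}\label{s:color}

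For finite color modules, the complexity $\cx_R(M,N)$ of \cite{FMP} is the least $d\geq0$ such that $\dim_\kk(\Ext_R^i(M,N)\otimes_R\kk)=O(i^{d-1})$. Part (1) below answers the question raised in \cite[Section 8]{FMP}.

\begin{theorem}\label{t:color}
Let $M$ and $N$ be finite color modules over any skew complete intersection $R$.
\begin{enumerate}
\item If $\Ext_R^{2j}(M,M)=0$ for some $j\geq1$, then $\pd_RM<\infty$. In particular, $M$ satisfies the Generalized Auslander-Reiten Conjecture.
\item $\cx_R(M,N)=\cx_R(N,M)$. In particular, $\Ext_R^{\gg0}(M,N)=0$ if and only if $\Ext_R^{\gg0}(N,M)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $gM\cong M$ for all $g\in G$, part (1) follows from Proposition \ref{p:nilpotent} and \ref{c:top}. By \ref{c:twist} we have $\cx_R(M,N)=\cx_{R^\circ}(M^\circ,N^\circ)$, which can be computed after localizing at the augmentation ideal. Complexity of pairs of finite modules is symmetric over a commutative local complete intersection \cite[Theorem II]{AB}. This proves (2).
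\end{proof}

In contrast with Theorem \ref{t:garc}, symmetry does not extend to all modules when the parameters are roots of unity.

\begin{example}
Let $q$ be a primitive cube root of unity, and let $R=\kk_q[x,y]/(x^3)$ with $xy=qyx$. For $a\in\kk^*$ let $S_a$ be the cokernel of right multiplication by $y-a$ on $R/Rx$. The module $R/Rx$ is resolved by alternating right multiplications by $x$ and $x^2$. Right multiplication by $y$ lifts to $y$ in even degrees and to $qy$ in odd degrees. So it acts on $\Ext^i_R(R/Rx,S_b)=\kk$ by $b$ or by $qb$, according to the parity of $i$. Hence $\Ext_R(S_a,S_b)$ is unbounded if $a\in\{b,qb\}$, and is zero otherwise. In particular, $\Ext_R(S_1,S_q)=0$ while $\Ext_R(S_q,S_1)$ is unbounded.
\end{example}

\appendix
\section{Torsion modules over quantum tori}

Here we prove the result used in Proposition \ref{p:faithful}. Localizing at a maximal subtorus over which a module is not torsion is a standard device; compare \cite{BG}. The treatment of traces in positive characteristic follows an idea of Cliff \cite{Cliff} for group rings.

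\begin{proposition}\label{p:torus}
Let $A$ be a quantum torus on $w_1^{\pm1},\ldots,w_r^{\pm1}$ over a field $K$, and let $L$ be a finite torsion $A$-module. Suppose that for each $j$ there are an integer $b>0$ and a series $\Phi\in1+z\End_K(L)[[z]]$ with
\[
\Phi w_j=(1+z)^bw_j\Phi,\qquad\Phi w_l=w_l\Phi\quad(l\neq j).
\]
Then $L=0$.
\end{proposition}

\begin{proof}
Suppose $L\neq0$. For $J\subseteq[r]$ let $A_J$ be the quantum torus on the $w_l$ with $l\in J$. Choose $J$ maximal such that $L$ is not torsion over $A_J$. Then $J\neq[r]$. Let $D$ be the division ring of fractions of $A_J$. The space $V=D\otimes_{A_J}L$ is a nonzero finite module over the iterated skew Laurent ring $D[w_j^{\pm1}\mid j\notin J]$. By maximality, for each $j\notin J$ every finite dimensional $D$-subspace of $V$ generates a finite dimensional $D[w_j^{\pm1}]$-module. Applying this to one variable at a time shows that $d=\dim_DV$ is finite.

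Fix $j\notin J$ and the corresponding $\Phi$. Its coefficients extend to $D$-linear maps on $V$. The element $w_j$ acts bijectively on $V$, and it is semilinear for the automorphism $\rho$ of $D$ given by conjugation by $w_j$. In a basis, the hypothesis becomes
\begin{equation}\label{eq:conjugate}
UXU^{-1}=(1+z)^b\rho(X),\qquad U\in\mathrm{GL}_d(D),\quad X\in1+z\mathrm{M}_d(D)[[z]].
\end{equation}
Embed $D$ in the division ring $\mathcal D$ of iterated skew Laurent series in the $w_l$ with $l\in J$. Extend $\rho$ to $\mathcal D$, where it rescales monomials. Taking the constant coefficient is a trace on $\mathcal D$: each coefficient of a product is a finite sum, and monomials with opposite exponents commute. Adding the constant coefficients of the diagonal entries gives a $K[[z]]$-linear, $\rho$-invariant trace
\[
\tr\colon\mathrm{M}_d(\mathcal D)[[z]]\to K[[z]].
\]
In characteristic zero, \eqref{eq:conjugate} gives $\tr X=(1+z)^b\tr X$, so $\tr X=0$. This is absurd, since $\tr X\equiv d\pmod z$.

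Now suppose that $K$ has characteristic $p>0$. Let $W$ be a Cohen ring for $K$, that is, a complete discrete valuation ring of characteristic zero with $W/pW=K$. Lift the commutation parameters and the scalars defining $\rho$ to units of $W$. This defines a ring of iterated skew Laurent series over $W$ whose reduction modulo $p$ is $\mathcal D$, together with lifts of $\rho$ and of the trace. For $s\geq0$ and $Y\in\mathrm{M}_d(\mathcal D)[[z]]$, choose a lift $\widetilde Y$ and put
\[
\tr_s(Y)=\tr\bigl(\widetilde Y^{p^s}\bigr)\in(W/p^{s+1}W)[[z]].
\]

This does not depend on the lift. Indeed, expand $(\widetilde Y+pY')^{p^s}$ into words, and group the words into orbits under cyclic rotation, which preserves the trace. If a word contains the letter $pY'$ and its orbit has $p^a$ elements, then it contains that letter at least $p^{s-a}\geq s-a+1$ times. So the orbit contributes a multiple of $p^{s+1}$.

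It follows that $\tr_s(Y_1Y_2)=\tr_s(Y_2Y_1)$ and $\tr_s(\rho(Y))=\tr_s(Y)$. Now \eqref{eq:conjugate} gives
\[
\bigl((1+z)^{bp^s}-1\bigr)\tr_s(X)=0.
\]
The first factor is nonzero modulo $p$, so it is a nonzerodivisor in $(W/p^{s+1}W)[[z]]$. Hence $\tr_s(X)=0$. Setting $z=0$, we find that $p^{s+1}$ divides $d$ for every $s$, which contradicts $d>0$.
\end{proof}

\end{document}
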